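\documentclass{amsart}
\usepackage{amssymb, amsmath, url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\lh}{\mathsf{lh}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\SFIP}{\mathsf{SFIP}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\dddd}{\mathfrak{d}}
\newcommand{\pppp}{\mathfrak{p}}

\begin{document}

\title[Countable groups and realcompactness]{Countable groups, realcompactness, and a theorem of Agostini, Medini and Zdomskyy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
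We work with Tychonoff spaces. The realcompactness number $\Exp(X)$ is the least infinite cardinal $\kappa$ for which $\RRR^\kappa$ contains a closed copy of $X$. Agostini, Medini and Zdomskyy proved that the realcompactness numbers of countable crowded spaces are exactly the cardinals $\kappa$ with $\pppp\leq\kappa\leq\cccc$. We give a short proof of this theorem directly from the definition of $\pppp$, with no use of forcing posets, boolean algebras or compactifications. Our examples are explicit closed subgroups of products of countable discrete groups, so they also answer two questions of the same authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout, spaces are Tychonoff, and finite sets are regarded as countable. A non-empty space without isolated points is called \emph{crowded}. The \emph{realcompact} spaces are those that admit a closed embedding into a power of $\RRR$. For such a space $X$, the \emph{realcompactness number} $\Exp(X)$ is the least infinite cardinal $\kappa$ for which $\RRR^\kappa$ contains a closed copy of $X$.

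Every countable space is realcompact (see Proposition \ref{proposition_upper}), and Hechler \cite{hechler} showed that $\Exp(\QQQ)$ is the dominating number $\dddd$. Agostini, Medini and Zdomskyy \cite[Theorem 1.1]{amz} determined all the values that $\Exp$ takes on countable crowded spaces. Their result is the equivalence of $(1)$ and $(2)$ below, and our purpose is to give a simpler proof of it. The proof yields condition $(3)$ at no extra cost. Groups as in $(3)$ were obtained for $\dddd\leq\kappa\leq\cccc$ in \cite[Corollary 8.6]{amz}, while \cite[Questions 9.2 and 9.3]{amz} ask which cardinals between $\pppp$ and $\cccc$ are realized by groups and by homogeneous spaces respectively.\footnote{\,Numbered references to \cite{amz} follow the arXiv version of October 2023.} The answer is that all of them are.

\begin{theorem}\label{theorem_main}
For every cardinal $\kappa$, these three conditions are equivalent:
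\begin{enumerate}
\item $\kappa=\Exp(X)$ for some countable crowded space $X$,
\item $\pppp\leq\kappa\leq\cccc$,
\item $\kappa=\Exp(X)$ for some countable crowded topological group $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{corollary_lower} and Proposition \ref{proposition_upper} give $(1)\rightarrow (2)$, Theorem \ref{theorem_example} gives $(2)\rightarrow (3)$, and $(3)\rightarrow (1)$ is trivial.
\end{proof}

The only earlier proof of $(1)\leftrightarrow (2)$ that we know of is the original one. It derives the lower bound from Bell's theorem on $\sigma$-centered posets \cite{bell}, after a reduction from $\RRR^\kappa$ to $\omega^\kappa$. Its example for $\kappa=\pppp$ lies in the Stone space of a boolean algebra, generated by the Mathias poset of a special independent family, and a second construction handles larger $\kappa$. The upper bound comes from a transfinite induction on pseudocharacters in products. Both the examples and the upper bound depend on a formula for $\Exp$ in terms of remainders of compactifications.

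None of these tools will be needed here. Section \ref{section_preliminaries} fixes the terminology, and the three sections after it are independent of each other. In Section \ref{section_lower}, a single pseudointersection turns a countable crowded subspace of $\RRR^\kappa$ into a graph that has finite total length in each coordinate, and the lower bound follows by looking at one connected component. In Section \ref{section_examples}, we obtain the examples for all $\kappa$ at once, by mapping each finite set to its traces on the members of a suitable family of sets. In Section \ref{section_upper}, we get the upper bound by counting continuous functions.

\section{Preliminaries and terminology}\label{section_preliminaries}

Apart from Tychonoff's theorem, we will use only the following textbook facts (see \cite{engelking}):
\begin{itemize}
\item A compact crowded space is uncountable, by the Baire category theorem,
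\item For infinite $\lambda$, every subspace of $\RRR^\lambda$ has a base of size at most $\lambda$,
\item If $C(X)$ is the set of continuous real-valued functions on a space $X$, then $x\longmapsto (f(x):f\in C(X))$ is an embedding of $X$ into $\RRR^{C(X)}$.
\end{itemize}

We write $[\Omega]^{<\omega}$ for the set of finite subsets of $\Omega$, and $\lh(s)$ for the length of a finite sequence $s$. Let $\CC$ be a family of subsets of a countably infinite set $\Omega$. The family $\CC$ has the \emph{strong finite intersection property} ($\SFIP$) if each of its finite subfamilies has infinite intersection. A \emph{pseudointersection} of $\CC$ is an infinite $P\subseteq\Omega$ such that $P\setminus C$ is finite for each $C\in\CC$. The \emph{pseudointersection number} $\pppp$ is the least size of a family that has the $\SFIP$ but no pseudointersection. It satisfies $\omega<\pppp\leq\cccc$. Lastly, a family $\Aa$ of subsets of $\Omega$ is \emph{tall} if every infinite subset of $\Omega$ has infinite intersection with some member of $\Aa$.

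\section{The lower bound}\label{section_lower}

Our goal here is to show that, for $\kappa<\pppp$, every countable crowded subspace of $\RRR^\kappa$ has a crowded subspace with compact closure. For separable metrizable spaces, this is the \emph{Miller property} of Kunen, Medini and Zdomskyy \cite{kmz}. The idea of repeatedly attaching ever closer points comes from that setting (see \cite[Lemma 2.2]{mz}). The next lemma chooses all of these points in advance, by a diagonalization of the kind familiar from the theory of $\gamma$-spaces \cite{gerlits_nagy}.

\begin{lemma}\label{lemma_summable}
Assume that $\omega\leq\kappa<\pppp$, that $X\subseteq\RRR^\kappa$ is countable and crowded, and that $x_n\in X$ for $n\in\omega$. Then there are $y_n\in X\setminus\{x_n\}$ for $n\in\omega$ such that
$$
\sum_{n\in\omega}|y_n(\xi)-x_n(\xi)|<\infty\quad\text{for every }\xi\in\kappa.
$$
\end{lemma}
\begin{proof}
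Let $\Omega$ be the countable set of all finite sequences $s$ such that $s(n)\in X\setminus\{x_n\}$ for each $n<\lh(s)$. For $\xi\in\kappa$ and $m\in\omega$, set
$$
C_{\xi,m}=\{s\in\Omega:\lh(s)>m\text{ and }|s(n)(\xi)-x_n(\xi)|<2^{-n}\text{ for all }n<\lh(s)\}.
$$
These sets have the $\SFIP$. Indeed, let $F\subseteq\kappa$ be finite. As no $x_n$ is isolated in $X$, we can choose $t(n)\in X\setminus\{x_n\}$ for $n\in\omega$ so that $|t(n)(\xi)-x_n(\xi)|<2^{-n}$ for all $\xi\in F$. Then $t\re k\in C_{\xi,m}$ whenever $\xi\in F$ and $k>m$.

Since $\kappa<\pppp$, the sets $C_{\xi,m}$ have a pseudointersection $P$. It meets every $C_{0,m}$, so it contains arbitrarily long sequences. Choose distinct $s_n\in P$ with $\lh(s_n)>n$ for $n\in\omega$, and set $y_n=s_n(n)$. Given $\xi\in\kappa$, for all but finitely many $n$ we have $s_n\in C_{\xi,0}$, and hence $|y_n(\xi)-x_n(\xi)|<2^{-n}$.
\end{proof}

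\begin{theorem}\label{theorem_lower}
Assume that $\omega\leq\kappa<\pppp$ and that $X\subseteq\RRR^\kappa$ is countable and crowded. Then some crowded $Y\subseteq X$ has compact closure in $\RRR^\kappa$.
\end{theorem}
\begin{proof}
Write $X=\{x_n:n\in\omega\}$, with each point listed infinitely often, and take $y_n$ as in Lemma \ref{lemma_summable}. Consider the graph on $X$ whose edges are the pairs $\{x_n,y_n\}$, and let $Y$ be the connected component of $x_0$ in this graph.

Each $y\in Y$ is joined to $x_0$ by a finite path that repeats no edge, so
$$
|y(\xi)-x_0(\xi)|\leq\sum_{n\in\omega}|y_n(\xi)-x_n(\xi)|<\infty
$$
for every $\xi\in\kappa$. Thus $Y$ lies in a product of compact intervals, and its closure is compact.

To see that $Y$ is crowded, fix $y\in Y$ and consider the infinitely many $n$ such that $x_n=y$. The corresponding points $y_n$ belong to $Y\setminus\{y\}$. They converge to $y$ in each coordinate, because the terms of a convergent series tend to $0$.
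\end{proof}

\begin{corollary}\label{corollary_lower}
Every countable crowded space $X$ satisfies $\Exp(X)\geq\pppp$.
\end{corollary}
\begin{proof}
Otherwise, we may regard $X$ as a closed subspace of $\RRR^\kappa$, where $\omega\leq\kappa<\pppp$. The closure of the set $Y$ from Theorem \ref{theorem_lower} is then a compact crowded subspace of $X$. This is impossible, since $X$ is countable.
\end{proof}

\section{A countable crowded group with realcompactness number $\kappa$}\label{section_examples}

This section contains the examples. Let $\Aa$ be a family of subsets of a countably infinite set $\Omega$. For $A\in\Aa$, view $[A]^{<\omega}$ as a countable discrete group under symmetric difference. Define
$$
e:[\Omega]^{<\omega}\longrightarrow\prod_{A\in\Aa}[A]^{<\omega}\quad\text{by}\quad e(a)=(a\cap A:A\in\Aa),
$$
and let $G(\Aa)$ be the range of $e$, with the topology inherited from the product. Since $e$ preserves symmetric differences, $G(\Aa)$ is a countable topological group.

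Such groups are not new. When the complements of the members of $\Aa$ generate a free filter, $G(\Aa)$ is a copy of $[\Omega]^{<\omega}$ with the usual group topology associated with that filter. This topology is well known from work on Fr\'echet groups (see \cite{reznichenko_sipacheva} and \cite{brendle_hrusak}), and \cite[Section 8]{sipacheva} relates such groups to Mathias forcing. The idea of taking a union of finite sets, which must be finite for lack of a pseudointersection, is taken from Claim 5 in the proof of \cite[Theorem 5.4]{amz}. The point of using the map $e$ is that this idea now gives closedness directly.

\begin{lemma}\label{lemma_closed}
If $\Aa$ is tall then $G(\Aa)$ is closed in $\prod_{A\in\Aa}[A]^{<\omega}$.
\end{lemma}
\begin{proof}
Let $z$ be in the closure of $G(\Aa)$, and set $a=\bigcup_{B\in\Aa}z(B)$. Given $A,B\in\Aa$, some $e(b)$ agrees with $z$ at the coordinates $A$ and $B$, so
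$$
z(B)\cap A=b\cap B\cap A\subseteq b\cap A=z(A).
$$
Since also $z(A)\subseteq a\cap A$, we get $a\cap A=z(A)$ for every $A\in\Aa$. In particular, each $a\cap A$ is finite. As $\Aa$ is tall, $a$ is finite, and therefore $z=e(a)\in G(\Aa)$.
\end{proof}

It remains to choose $\Aa$. We will work in the binary tree, using $\pppp$ unions of levels to make $\Aa$ tall, and $\kappa$ branches to rule out small local bases.

\begin{theorem}\label{theorem_example}
If $\pppp\leq\kappa\leq\cccc$ then $\kappa=\Exp(X)$ for some countable crowded topological group $X$.
\end{theorem}
\begin{proof}
Let $\CC$ be a family of $\pppp$ subsets of $\omega$ that has the $\SFIP$ but no pseudointersection, and let $R\subseteq 2^\omega$ have size $\kappa$. Take $\Omega=2^{<\omega}$, and let $\Aa$ consist of the sets
$$
L_C=\{s\in\Omega:\lh(s)\notin C\}\quad\text{and}\quad B_r=\{r\re n:n\in\omega\}
$$
for $C\in\CC$ and $r\in R$. Note that $|\Aa|=\kappa$. We will show that $X=G(\Aa)$ works.

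\smallskip
\noindent\textbf{Claim 1.} $\Exp(X)\leq\kappa$.

\noindent\textit{Proof.} If $S\subseteq\Omega$ is infinite then so is $\{\lh(s):s\in S\}$. The latter set is not a pseudointersection of $\CC$, so $S\cap L_C$ is infinite for some $C\in\CC$. Hence $\Aa$ is tall. By Lemma \ref{lemma_closed}, $X$ is closed in a product of $\kappa$ countable discrete spaces, and each factor has a closed copy in $\RRR$. $\blacksquare$

\smallskip
\noindent\textbf{Claim 2.} Every local base for $X$ at $e(\varnothing)$ has size at least $\kappa$.

\noindent\textit{Proof.} The basic neighborhoods of $e(\varnothing)$ in $X$ are the sets
$$
U(\FF)=\{x\in X:x(A)=\varnothing\text{ for all }A\in\FF\},
$$
where $\FF\subseteq\Aa$ is finite. If the claim fails, there is therefore a local base of the form $\{U(\FF_i):i\in I\}$ with $|I|<\kappa$. Since $|\bigcup_{i\in I}\FF_i|<\kappa$, we can pick $r\in R$ such that $B_r$ belongs to no $\FF_i$.

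Fix $i\in I$. By the $\SFIP$, there are infinitely many $n$ such that $r\re n$ lies in none of the sets $L_C\in\FF_i$. For all large $n$, it also lies in none of the branches $B_{r'}\in\FF_i$, as these satisfy $r'\neq r$. So there is $s\in B_r\setminus\bigcup\FF_i$, and then $e(\{s\})\in U(\FF_i)\setminus U(\{B_r\})$. Thus the neighborhood $U(\{B_r\})$ contains no $U(\FF_i)$, a contradiction. $\blacksquare$

\smallskip
By Claim 2, $X$ does not embed in $\RRR^\lambda$ for any infinite $\lambda<\kappa$, so $\Exp(X)=\kappa$ by Claim 1. Claim 2 also shows that $e(\varnothing)$ is not isolated. Since $X$ is a topological group, it is crowded.
\end{proof}

\section{The upper bound}\label{section_upper}

The remaining inequality is classical in substance. It is enough to run the standard proof that Lindel\"of spaces are realcompact (compare \cite[Section 3.11]{engelking}) and count the coordinates. We include the argument to keep the article self-contained.

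\begin{proposition}\label{proposition_upper}
Every countable space $X$ is realcompact, with $\Exp(X)\leq\cccc$.
\end{proposition}
\begin{proof}
We may assume that $X=\{x_n:n\in\omega\}$ is non-empty, so that $|C(X)|=\cccc$. Identify $X$ with its canonical copy in $Z=\RRR^{C(X)}$. Thus $x(f)=f(x)$ for $x\in X$ and $f\in C(X)$. We will show that $X$ is closed in $Z$.

Given $z\in Z\setminus X$, choose continuous functions $g_n:Z\longrightarrow [0,1]$ with $g_n(z)=0$ and $g_n(x_n)=1$. Then $g=\sum_{n\in\omega}2^{-n}g_n$ is continuous, vanishes at $z$, and is positive on $X$. Hence $f=1/(g\re X)$ belongs to $C(X)$. The closed set $\{w\in Z:w(f)\cdot g(w)=1\}$ contains $X$ and misses $z$.
\end{proof}

\section{An open question}

Besides groups and homogeneous spaces, Agostini, Medini and Zdomskyy asked about \emph{extremally disconnected} examples, meaning those in which open sets have open closures (see \cite[Question 9.1]{amz}). The arguments above do not settle this case.

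\begin{question}[Agostini, Medini, Zdomskyy]
Which cardinals are realcompactness numbers of countable crowded extremally disconnected spaces?
\end{question}

\end{document}
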